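\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\DeclareMathOperator{\cl}{cl}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\title[Phase structures on matroid fans]{Phase structures on matroid fans and matroids over hyperfields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We define phase structures on rational polyhedral fans with coefficients in any hyperfield, or more generally any tract. Each facet carries a coset of a subtorus, and the only compatibility axiom is an intrinsic condition in codimension one. Over the sign hyperfield these are the real phase structures of Rau, Renaudineau and Shaw.

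We prove that phase structures on matroid fans are cryptomorphic to weak matroids over the tract, which answers a question of these authors. The correspondence extends to all tropical linear spaces.

Strong matroids are singled out by a global condition which uses the coordinates. Over the phase, tropical phase and triangle hyperfields we show that neither feature can be avoided. In particular, automorphisms of matroid fans can turn strong matroids into matroids that are not strong, and the least rank in which this happens is four.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We extend real phase structures on polyhedral fans from signs to coefficients in an arbitrary hyperfield. Rau, Renaudineau and Shaw proved that the real phase structures on the fan $\Sigma_M$ of a matroid $M$ correspond bijectively to the orientations of $M$ \cite[Theorem 1.1]{RRS22}. They asked whether matroids over any hyperfield $\HH$ can be described in the same way, by cosets in $(\HH^\times)^n$ placed on the facets of $\Sigma_M$ \cite[Section 3.1]{RRS22}. There are two kinds of matroids over a hyperfield, weak and strong \cite{BB19}, and the answers turn out to be different.

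We work with the tracts of Baker and Bowler, which include hyperfields and partial fields. Definition \ref{def:phase} introduces $\HH$-phase structures on any pure rational polyhedral complex. The definition depends only on the support of the complex and is invariant under $\mathrm{GL}_n(\Z)$. Over the sign hyperfield it agrees with that of \cite{RRS22} on every fan.

\begin{thm}\label{thm:main}
For every tract $\HH$ and every matroid $M$, the $\HH$-phase structures on $\Sigma_M$ are in natural bijection with the weak $\HH$-matroids whose underlying matroid is $M$.
\end{thm}

The restriction to fans can also be removed. Let $\HH[\R]$ denote the tropical extension of $\HH$. For the sign hyperfield, matroids over this extension are oriented valuated matroids.

\begin{thm}\label{thm:valuated}
For every tract $\HH$ and every valuated matroid $\mu$, the $\HH$-phase structures on the tropical linear space $L_\mu$ are in natural bijection with the weak $\HH[\R]$-matroids whose underlying valuated matroid is $\mu$.
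\end{thm}

Call a phase structure on $\Sigma_M$ \emph{strong} if the corresponding matroid is strong. Over perfect tracts, such as partial fields and the sign and tropical hyperfields, this is automatic \cite[Theorem 3.46]{BB19}. Over any tract, Proposition \ref{prop:circuits} characterises the strong phase structures. That criterion involves the whole fan and its coordinates, and our last theorem shows that this is unavoidable. We write $\overline\Sigma_M=\Sigma_M/\R(1,\dots,1)$ for the projective fan.

\begin{thm}\label{thm:strong}
Let $\HH$ be the phase, tropical phase or triangle hyperfield.
\begin{enumerate}
\item[(i)] For every $r\ge3$, the fan of $U_{r,2r}$ carries a phase structure which is not strong, but which for each face $\tau\ne\R(1,\dots,1)$ agrees with some strong phase structure on all facets containing $\tau$.
\item[(ii)] There exist a simple matroid $M$ of rank $r$ and a lattice automorphism of $|\overline\Sigma_M|$ taking a strong phase structure to one that is not strong if and only if $r\ge4$.
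\end{enumerate}
\end{thm}

We do not classify all hyperfields over which the phenomenon in (ii) occurs.

Real phase structures were used for patchworking in higher codimension in \cite{RRS23}, and the topology of real tropical linear spaces was determined by Olarte, Rinc\'on and Smith \cite{ORS26}. Tiggemann \cite{Tig26} considers phase structures over other fields on tropical hypersurfaces. He asks for a definition in higher codimension that does not depend on matroids, together with an extension of the theorem of \cite{RRS22}. On the matroid side, the closest results we know are those of Koulman and Lorscheid \cite{KL26}, who describe matroids over perfect tracts by linear subspaces attached to flats.

Weak matroids that are not strong are known over all three hyperfields of Theorem \ref{thm:strong}; see \cite{BB19,AD19}, and \cite{BHKL26} for examples on $U_{r,2r}$ over triangular hyperfields. The automorphisms we use are the Cremona maps of Shaw and Werner \cite{SW23}. Liu \cite{Liu26} has shown that these maps can change the tope graph of a real arrangement.

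The proof in \cite{RRS22} is an induction based on quotients of oriented matroids. We argue differently. We show that a phase structure is determined by one vector for each hyperplane of $M$, and then apply the known cocircuit description of weak matroids \cite{BB19,BL25}. Theorem \ref{thm:valuated} follows from a monodromy argument and the criterion by initial matroids of Smith \cite{Smi24}, see also \cite{CLY20}.

Section \ref{sec:phase} defines phase structures and makes their axiom explicit on matroid fans. Section \ref{sec:weak} proves Theorems \ref{thm:main} and \ref{thm:valuated}, and recovers the circuits from the cosets. Section \ref{sec:strong} is devoted to Theorem \ref{thm:strong}.

\section{Phase structures over tracts}\label{sec:phase}

\subsection{Fans and phase structures}

A \emph{tract} $\HH=G\sqcup\{0\}$ consists of a multiplicative abelian group $G$ and a collection of finite formal sums of elements of $G$, called \emph{null}. The empty sum is null, the sum $1$ is not, and null sums are stable under multiplication by $G$. Moreover, there is exactly one element $-1\in G$ such that $1+(-1)$ is null. Summands equal to $0$ are ignored. It follows that $x-y$ is null if and only if $x=y$. A hyperfield is a tract, a sum being null when the corresponding hypersum contains $0$.

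\begin{example}
In the sign hyperfield $\mathbb S$ we have $G=\{\pm1\}$, and a non-empty sum is null when both signs occur. In the phase hyperfield $\mathbb P$ we have $G=S^1$, and $\sum g_i$ is null when $\sum\lambda_ig_i=0$ for some real $\lambda_i>0$. The tropical phase hyperfield $\Phi$ is defined likewise with $\lambda_i\ge0$, not all zero. In the triangle hyperfield $\mathbb V$ we have $G=\R_{>0}$, and a sum is null when no summand exceeds the total of the others.
\end{example}

For a lattice $\Lambda$ we put $\Lambda_G=\Lambda\otimes G$. We write $g^u$ for $u\otimes g$, and $G^u=\{g^u: g\in G\}$. Let $\kappa\ge0$ generate the ideal of all even integers $n$ such that $g^n=1$ for every $g\in G$. Thus $\kappa=2$ for $\mathbb S$, and $\kappa=0$ for $\C$, $\mathbb P$, $\Phi$ and $\mathbb V$. Evenness only serves to ensure that $\kappa\neq1$.

A \emph{Pl\"ucker matrix} is a square matrix $p$ with $p_{ii}=0$ and $p_{ij}=-p_{ji}\in G$ for $i\ne j$, such that
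\begin{equation}\label{eq:plucker}
p_{ij}p_{lm}-p_{il}p_{jm}+p_{im}p_{jl}
\end{equation}
is null for all $i,j,l,m$. This is automatic when two of the indices coincide.

\begin{definition}\label{def:necklace}
Let $u_1,\dots,u_k\in\Lambda$ be primitive, and let $L_i\subseteq\Lambda_G$ be a coset of $G^{u_i}$. The pairs $(u_i,L_i)$ form a \emph{necklace} if $\sum u_i\in\kappa\Lambda$ and there are $t\in\Lambda_G$ and a Pl\"ucker matrix $p$ such that
\[
t\prod_{j\ne i}p_{ij}^{\,u_j}\in L_i\qquad\text{for all }i.
\]
\end{definition}

\begin{example}
Over $\C$, the Pl\"ucker matrices are those of the form $p_{ij}=\det(z_i,z_j)$ with pairwise independent $z_i\in\C^2$. A necklace is then the collection of asymptotes of the rational curve $z\mapsto t\prod_j\det(z,z_j)^{u_j}$ at its $k$ punctures.
\end{example}

Let $\Sigma$ be a finite polyhedral complex in $\R^n$ of pure dimension whose faces have rational tangent spaces. We denote the tangent lattice of a face $\sigma$ by $T_\Z(\sigma)$, and set $T_G(\sigma)=T_\Z(\sigma)\otimes G\subseteq G^n$.

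\begin{definition}\label{def:phase}
An \emph{$\HH$-phase structure} on $\Sigma$ assigns to each facet $\sigma$ a set $\E(\sigma)\subseteq G^n$ with the following properties.
\begin{enumerate}
\item The set $\E(\sigma)$ is a coset of $T_G(\sigma)$.
\item Let $\tau$ be a face of codimension one, contained in the facets $\sigma_1,\dots,\sigma_k$. Let $u_i\in\Lambda=\Z^n/T_\Z(\tau)$ be the primitive vector pointing into $\sigma_i$, and let $L_i$ be the image of $\E(\sigma_i)$ in $\Lambda_G$. Then the pairs $(u_i,L_i)$ can be partitioned into necklaces.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:support}
Phase structures depend only on the support $|\Sigma|$. Hence any $\gamma\in\mathrm{GL}_n(\Z)$ with $\gamma|\Sigma|=|\Sigma'|$ induces a bijection $\E\mapsto\gamma\E$ between the phase structures on $\Sigma$ and on $\Sigma'$.
\end{lemma}

\begin{proof}
Complexes with equal support have a common subdivision, so it suffices to compare $\Sigma$ with a subdivision. At a new codimension one face inside a facet of $\Sigma$ we have $k=2$ and $u_2=-u_1$, and Condition (2) says that $L_1=L_2$. So these faces force all pieces of a facet of $\Sigma$ to carry the same coset. The other codimension one faces impose the same conditions as those of $\Sigma$. Finally, Definition \ref{def:phase} makes no use of coordinates.
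\end{proof}

In a real phase structure, Condition (2) is replaced by the requirement that the $L_i$ form an \emph{even covering}: every point lies in an even number of them.

\begin{proposition}\label{prop:real}
On every complex $\Sigma$, the $\mathbb S$-phase structures are exactly the real phase structures.
\end{proposition}

\begin{proof}
Regard the two-element sets $L_i$ as the edges of a multigraph on $\Lambda_G$. They form an even covering if and only if they can be partitioned into closed trails. So it suffices to show that necklaces and closed trails are the same thing.

The matrix $p_{ij}=\operatorname{sign}(j-i)$ is a Pl\"ucker matrix. For this matrix, Definition \ref{def:necklace} says that $L_i=\{y_{i-1},y_i\}$, where $y_i=t(-1)^{u_1+\dots+u_i}$, and that $y_k=y_0$. This describes all closed trails traversed in the order $1,\dots,k$.

Now let $p$ be arbitrary. Since $\sum u_j\in2\Lambda$, replacing $p_{ij}$ by $\lambda_i\lambda_jp_{ij}$ has the same effect as multiplying $t$ by $\prod_j\lambda_j^{u_j}$. We may therefore assume that $p_{1j}=1$ for $j>1$. By \eqref{eq:plucker}, the sum $p_{jl}+p_{lm}+p_{mj}$ is then null for all $j,l,m>1$. Hence the tournament with an arrow $i\to j$ whenever $p_{ij}=1$ has no directed triangle. After renumbering, we get $p_{ij}=\operatorname{sign}(j-i)$.
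\end{proof}

\subsection{Matroid fans}

Let $M$ be a matroid of rank $r\geq 1$ on $E$. As in \cite{RRS22}, loops are discarded before forming the fan, so we assume that $M$ has none. Write $e_A=\sum_{a\in A}e_a$. The fan $\Sigma_M\subseteq\R^E$ of \cite{AK06} has one cone
\[
\sigma_\F=\R_{\ge0}e_{F_1}+\dots+\R_{\ge0}e_{F_{l-1}}+\R e_E
\]
for each chain of flats $\F=\{\emptyset=F_0\subsetneq F_1\subsetneq\dots\subsetneq F_l=E\}$. The fan in \cite{RRS22} is $-\Sigma_M$. Passing to it inverts all cosets, which has no effect over $\mathbb S$. Phase structures on $\Sigma_M$ and on $\overline\Sigma_M$ are identified by the projection $G^E\to G^E/G$.

We call the sets $D_s=F_s\setminus F_{s-1}$ the \emph{blocks} of $\F$. The group $T_G(\sigma_\F)$ consists of the vectors that are constant on each block. Thus a coset of it is the same as a class in $G^{D_s}/G$ for each $s$. We call this class the \emph{component} of the coset on $D_s$.

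The chain of a codimension one face $\tau$ has a single step $F\subset F'$ of rank two. The flats strictly between $F$ and $F'$ are $F\cup A_1,\dots,F\cup A_k$, where $k\ge2$ and the $A_i$ partition $A=F'\setminus F$. Inserting $F\cup A_i$ into the chain gives the facet $\sigma_i$. We keep this notation throughout.

\subsection{Necklaces on matroid fans}

\begin{lemma}\label{lem:local}
Suppose that $\E$ satisfies Condition (1) on $\Sigma_M$. Then Condition (2) at $\tau$ is equivalent to the following.
\begin{enumerate}
\item[(2$'$)] There are $t\in G^E$ and a Pl\"ucker matrix $p$ of size $k$ such that, for each $i$, the coset $\E(\sigma_i)$ contains the vector with coordinates $t_ap_{ij}$ for $a\in A_j$, $j\ne i$, and $t_a$ for all other $a\in E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S$ be a non-empty proper subset of $\{1,\dots,k\}$. Choose $a\in A_i$ and $b\in A_j$ with $i\in S$ and $j\notin S$. The linear form $w_a-w_b$ descends to $\Lambda$ and takes the value $1$ on $\sum_{l\in S}e_{A_l}$, so the class of this vector is primitive. Hence $u_i$ is the class of $e_{A_i}$, the $u_i$ sum to zero, and no non-empty proper subsum lies in $\kappa\Lambda$. Condition (2) therefore says that all $k$ pairs form a single necklace, which is (2$'$).
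\end{proof}

The auxiliary data $t$ and $p$ can be eliminated. The vectors $u_1,\dots,u_{k-1}$ above are part of a basis of $\Lambda$. So we can choose $\chi_1,\dots,\chi_k\in\Lambda^*$ such that the differences $\chi_{ij}=\chi_i-\chi_j$ satisfy $\chi_{ij}(u_l)=\delta_{il}-\delta_{jl}$. A form $\chi\in\Lambda^*$ defines a character $\Lambda_G\to G$, which has a constant value $\chi(L_l)$ on $L_l$ if $\chi(u_l)=0$.

\begin{proposition}
On a matroid fan, Condition (2) at $\tau$ holds if and only if
\begin{enumerate}
\item[(a)] $\chi(L_1)=\dots=\chi(L_k)$ for every $\chi$ vanishing on all $u_i$;
\item[(b)] $\chi_{ij}(L_l)\,\chi_{jl}(L_i)\,\chi_{li}(L_j)=-1$ for distinct $i,j,l$;
\item[(c)] $\chi_{ij}(L_l)/\chi_{ij}(L_m)+\chi_{il}(L_j)/\chi_{il}(L_m)-1$ is null for distinct $i,j,l,m$.
\end{enumerate}
\end{proposition}

\begin{proof}
The $\chi_i$ give a splitting $\Lambda=\Z^k/\Z(1,\dots,1)\oplus\Lambda'$ with $u_l=(e_l,0)$. Condition (a) says that all $L_l$ project to the same point of $\Lambda'_G$. The other projection of $L_l$ is given by a row $(q_{lj})_{j\ne l}$, defined up to scaling, and $\chi_{ij}(L_l)=q_{li}/q_{lj}$. If $p$ is a Pl\"ucker matrix, then so is $(t_lt_jp_{lj})$. Hence we have a necklace if and only if (a) holds and the rows of $q$ can be scaled to form a Pl\"ucker matrix.

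Condition (b) says that $-q_{ij}/q_{ji}$ is a cocycle. This means that it has the form $s_j/s_i$, or equivalently that $p_{ij}=s_iq_{ij}$ is skew-symmetric for some $s_i\in G$. In that case the sum in (c) is \eqref{eq:plucker} divided by $-p_{im}p_{jl}$.
\end{proof}

Over a field, (b) is Menelaus' theorem, which plays a similar role for plane curves in \cite{Mik17}, and (c) is the usual identity between two cross-ratios.

\begin{lemma}\label{lem:components}
Let $\E$ be a phase structure on $\Sigma_M$.
\begin{enumerate}
\item[(i)] The component of $\E(\sigma_\F)$ on $D_s$ depends only on $F_{s-1}$ and $F_s$. We denote it by $\E(F_{s-1},F_s)$.
\item[(ii)] There is a hyperplane $H$ of $M$ with $H\cap F_s=F_{s-1}$, chosen independently of $\E$, such that $\E(F_{s-1},F_s)$ is the restriction of $\E(H,E)$.
\end{enumerate}
In particular, $\E$ is determined by the classes $\E(H,E)$.
\end{lemma}

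\begin{proof}
Any two maximal chains of a geometric lattice are linked by a sequence of exchanges of a single flat. Apply this to the intervals $[\emptyset,F_{s-1}]$ and $[F_s,E]$. Each exchange crosses a face $\tau$ whose set $A$ is disjoint from $D_s$. By (2$'$), the components on $D_s$ before and after the exchange are both represented by $t$. This proves (i).

For (ii) we use downward induction on $s$, the case $s=r$ being trivial. If $s<r$, let $\tau$ be obtained by omitting $F_s$, say with $F_s=F_{s-1}\cup A_1$. By (2$'$), the class $\E(F_{s-1},F_s)$ and the restriction of $\E(F_{s-1}\cup A_2,F_{s+1})$ to $A_1$ are both represented by $t$. The hyperplane given by induction for the second pair meets $F_{s+1}$ in $F_{s-1}\cup A_2$, so it meets $F_s$ in $F_{s-1}$.
\end{proof}

\section{Weak matroids and phase structures}\label{sec:weak}

\subsection{From weak matroids to phase structures}

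Let $\varphi\colon E^r\to\HH$ be an alternating function which is non-zero exactly on the ordered bases of $M$. For ordered subsets $I$ and $J=(j_0,\dots,j_r)$ of sizes $r-1$ and $r+1$, consider the formal sum
\[
R_\varphi(I,J)=\sum_{l=0}^r(-1)^l\varphi(I,j_l)\,\varphi(J\setminus j_l).
\]
The function $\varphi$ is \emph{strong} if all these relations are null. It is \emph{weak} if the three-term relations, those with $|J\setminus I|=3$, are null. A weak or strong \emph{$\HH$-matroid} with underlying matroid $M$ is such a function up to multiplication by $G$.

The \emph{cocircuits} are the non-zero vectors $Y=g\varphi(I,\cdot)$ with $g\in G$. The \emph{circuits} are the non-zero vectors $X$ supported in some $J$ with $X_{j_l}=g(-1)^l\varphi(J\setminus j_l)$. Thus $\varphi$ is strong if and only if all the sums $\sum_aX_aY_a$ are null. We use two facts from \cite[Section 3]{BB19}. For this form of the second, see \cite[Theorem 2.16]{BL25} or \cite[Section 1.3]{KL26}.
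\begin{enumerate}
\item[(F1)] In a weak matroid, circuits with equal support are proportional, and so are cocircuits. The sum $\sum_aX_aY_a$ is null whenever it has at most three non-zero terms.
\item[(F2)] Taking cocircuits is a bijection from the weak $\HH$-matroids on $M$ to the families of the following kind. For each hyperplane $H$ we are given, up to scaling, a vector $Y_H\in\HH^E$ with zero set $H$. Whenever distinct hyperplanes $H_1,H_2,H_3$ contain a common flat of corank two, there are $c_1,c_2,c_3\in G$ such that $\sum c_iY_{H_i}$ is null in each coordinate.
\end{enumerate}

A \emph{transversal} of a maximal chain $\F$ is a tuple $b\in D_1\times\dots\times D_r$. Every transversal is a basis.

\begin{definition}\label{def:Ephi}
For a maximal chain $\F$ we set
\[
\E_\varphi(\sigma_\F)=\Bigl\{x\in G^E:\ \frac{\varphi(b_1,\dots,b_r)}{x_{b_1}\cdots x_{b_r}}\text{ is the same for all transversals }b\Bigr\}.
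\]
\end{definition}

\begin{lemma}\label{lem:coset}
If $\varphi$ is weak, then $\E_\varphi(\sigma_\F)$ is a coset of $T_G(\sigma_\F)$. For any transversal $b$, its component on $D_s$ is represented by $\varphi(b_1,\dots,b_{s-1},\,\cdot\,,b_{s+1},\dots,b_r)$.
\end{lemma}

\begin{proof}
Let $s<s'$, and let $[\cdot,\cdot]$ be the function obtained from $\varphi(b)$ by varying the entries in positions $s$ and $s'$. Take $a,a'\in D_s$ and $c,c'\in D_{s'}$. Then $[a,a']=0$, because $s+1$ of the arguments lie in $F_s$. The three-term relation therefore gives $[a,c][a',c']=[a,c'][a',c]$.

So the factor by which $\varphi$ changes when one entry of a transversal is replaced does not depend on the other entries. Hence on transversals $\varphi$ is a product of functions $D_s\to G$. These functions are unique up to scaling, and both claims follow.
\end{proof}

\begin{proposition}\label{prop:forward}
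If $\varphi$ is weak, then $\E_\varphi$ is a phase structure on $\Sigma_M$.
\end{proposition}

\begin{proof}
We verify (2$'$) at a face $\tau$. Fix one argument of $\varphi$ in each block of $\tau$ other than $A$, and let $[\cdot,\cdot]$ be the resulting function on $A\times A$. Choose $a_i\in A_i$ and put $p_{ij}=[a_i,a_j]$. This is a Pl\"ucker matrix because $\varphi$ is weak.

Let $D\ne A$ be a block of $\tau$. The pairs $(a_i,a_j)$ and $(a_j,a_i)$ give transversals for $\sigma_i$ and $\sigma_j$ which differ by a transposition. By Lemma \ref{lem:coset}, all the cosets $\E_\varphi(\sigma_i)$ have the same component on $D$. Let $t|_D$ represent it.

For $a\in A_j$ put $t_a=[a,c]/[a_j,c]$, where $c\in A\setminus A_j$. By Lemma \ref{lem:coset}, this does not depend on $c$, and $t$ represents the component of $\E_\varphi(\sigma_i)$ on $A_i$. The component of $\E_\varphi(\sigma_i)$ on $A\setminus A_i$ is represented by $[a_i,\cdot]$. For $a\in A_j$ with $j\ne i$, taking $c=a_i$ gives $[a_i,a]=t_ap_{ij}$, as required.
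\end{proof}

\subsection{The proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We show that $[\varphi]\mapsto\E_\varphi$ is a bijection. By Lemma \ref{lem:coset}, the class $\E_\varphi(H,E)$ is that of the cocircuits with zero set $H$. So the map is injective by (F2).

Let $\E$ be a phase structure. For each hyperplane $H$, let $Y_H$ be a representative of $\E(H,E)$, extended by zero. Given a flat $F$ of corank two, choose a codimension one face $\tau$ whose step of rank two is $F\subset E$. The hyperplanes containing $F$ are the flats $H_i=F\cup A_i$. By (2$'$) we may scale the $Y_{H_i}$ so that
\[
(Y_{H_i})_a=t_ap_{im}\qquad\text{for all }a\in A_m\text{ and all }m.
\]
For distinct $i,j,l$, consider $p_{ij}Y_{H_l}-p_{il}Y_{H_j}+p_{jl}Y_{H_i}$. Its coordinates in $F$ are empty sums. Its coordinate at $a\in A_m$ is $t_a$ times \eqref{eq:plucker}, and so is null.

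By (F2), the $Y_H$ are the cocircuits of a weak matroid $[\varphi]$. The phase structures $\E$ and $\E_\varphi$ have the same class at every pair $(H,E)$, so they are equal by Lemma \ref{lem:components}.
\end{proof}

Definition \ref{def:Ephi} shows that the bijection commutes with homomorphisms of tracts, and that rescaling the elements of $E$ corresponds to translating all cosets by one vector.

\begin{remark}
Over $\mathbb S$ we recover the bijection of \cite{RRS22}. There $\sigma_\F$ is assigned the set of topes adjacent to $\F$. The restriction of such a tope to $D_r$ is a cocircuit, so the two assignments agree by Proposition \ref{prop:real} and Lemma \ref{lem:components}.
\end{remark}

\begin{example}
Over the field with two elements the group $G$ is trivial, and Pl\"ucker matrices exist exactly in sizes $k\le3$. Theorem \ref{thm:main} then says that $M$ is binary if and only if no codimension one face lies in four or more facets. This is Tutte's criterion that $M$ has no $U_{2,4}$ minor.
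\end{example}

Combining the theorem with Lemma \ref{lem:support} gives the following.

\begin{corollary}
A lattice isomorphism $|\overline\Sigma_M|\cong|\overline\Sigma_{M'}|$ induces a bijection between the weak $\HH$-matroids on $M$ and on $M'$, for every tract $\HH$. In particular, $M$ and $M'$ are weakly representable over the same tracts.
\end{corollary}

\subsection{Tropical linear spaces and the proof of Theorem \ref{thm:valuated}}

The tract $\HH[\R]$ has group $G\times\R$. A sum $\sum(g_i,\nu_i)$ is null when the sum of those $g_i$ for which $\nu_i$ is minimal is null. Let $\mu$ be a valuated matroid, viewed as a real function on the bases of a loopfree matroid $M$. A matroid over $\HH[\R]$ lying over $\mu$ is represented by a pair $(\varphi,\mu)$, where $\varphi$ is unique up to multiplication by $G$.

For $w\in\R^E$, let $M_w$ be the matroid whose bases minimise $\mu(B)-\sum_{a\in B}w_a$. Let $\varphi_w$ agree with $\varphi$ on these bases and vanish elsewhere. The tropical linear space is $L_\mu=\{w: M_w\text{ has no loops}\}$. For $\mu=0$ it is $|\Sigma_M|$. We use three standard facts.
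\begin{enumerate}
\item[(L1)] The polytopes of the $M_w$ subdivide the polytope of $M$. For small $u$ we have $M_{w+u}=(M_w)_u$, where $M_w$ carries the zero valuation. Hence $L_\mu$ coincides with $w+|\Sigma_{M_w}|$ near any of its points $w$ \cite{Spe08,AK06}.
\item[(L2)] The space $L_\mu$ is tropically convex, and hence contractible \cite{DS04}.
\item[(L3)] For each basis $B$ of $M$, the set of $w\in L_\mu$ such that $B$ is a basis of $M_w$ is homeomorphic to $\R^r$ \cite{Rin13}.
\end{enumerate}

The next lemma is a version of results in \cite{Smi24,CLY20}. We include the proof because we only allow loopfree initial matroids.

\begin{lemma}\label{lem:initial}
The pair $(\varphi,\mu)$ is weak if and only if $\varphi_w$ is weak for all $w\in L_\mu$.
\end{lemma}

\begin{proof}
The terms of a three-term relation are indexed by pairs of bases $(B,B')$, all with the same midpoint $y=(e_B+e_{B'})/2$. Hence, if some term survives in $\varphi_w$, the surviving terms are exactly those minimising $\mu(B)+\mu(B')$. It remains to show that, if the relation has a non-zero term, then some term survives for some $w\in L_\mu$.

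Choose a maximal cell of the subdivision containing $y$. Its matroid $M_w$ is loopfree, since the cell has the same affine span as the polytope of $M$. The vector $y$ has four coordinates equal to $1/2$, and its other coordinates are $0$ or $1$. So the smallest face of the hypersimplex containing $y$ is an octahedron with centre $y$. In any expression of $y$ as a convex combination of vertices, opposite vertices of this octahedron have equal coefficients. Thus two opposite vertices are bases of $M_w$, and they index a surviving term.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:valuated}]
Let $(\varphi,\mu)$ be weak. For $w$ in the relative interior of a facet of $L_\mu$, the bases of $M_w$ are the transversals of a partition $D_1,\dots,D_r$ of $E$. We assign a set to this facet by the formula of Definition \ref{def:Ephi}, which only involves $\varphi_w$. By (L1), the germ of this assignment $\E_\varphi$ at any $w\in L_\mu$ is $\E_{\varphi_w}$. So $\E_\varphi$ is a phase structure by Lemma \ref{lem:initial} and Proposition \ref{prop:forward}.

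Conversely, let $\E$ be a phase structure on $L_\mu$. Its germ at $w$ is a phase structure on $\Sigma_{M_w}$. By Theorem \ref{thm:main}, the weak functions on $M_w$ inducing this germ form a $G$-torsor $P_w$. The first paragraph, applied to $M_w$ with the zero valuation, shows that restriction maps $P_w$ to $P_{w'}$ for all $w'\in L_\mu$ near $w$. These maps are $G$-equivariant, hence bijective, and they are compatible with composition. They make $\bigsqcup_wP_w$ a covering space of $L_\mu$.

By (L2) this covering has a section $(\psi_w)_w$, which is unique up to multiplication by $G$. For an ordered basis $B$, the value $\psi_w(B)$ is locally constant on the set in (L3). It is therefore constant, and we call it $\varphi(B)$. Then $\varphi_w=\psi_w$ for all $w$. So $(\varphi,\mu)$ is weak by Lemma \ref{lem:initial}, and $\E_\varphi=\E$. Any weak pair inducing $\E$ gives a section, so $\varphi$ is unique up to $G$.
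\end{proof}

\subsection{From phase structures to circuits}

For a circuit $C$ of $M$ and a maximal chain $\F$, let $C_\F$ be the intersection of $C$ with the last block that it meets.

\begin{proposition}\label{prop:circuits}
Over any tract, a phase structure $\E$ on $\Sigma_M$ is strong if and only if for each circuit $C$ of $M$ there is $X\in G^C$ such that $\sum_{a\in C_\F}X_ax_a$ is null for all maximal chains $\F$ and all $x\in\E(\sigma_\F)$. In that case these vectors $X$ are the circuits of the corresponding $\HH$-matroid.
\end{proposition}

\begin{proof}
Write $\E=\E_\varphi$, and extend $X$ by zero. By Lemma \ref{lem:components}(ii), each sum in the statement equals $\sum_aX_aY_a$ for a cocircuit $Y$ of $\varphi$. Every cocircuit whose support meets $C$ occurs in this way, as we may take $F_{r-1}$ to be its zero set. So the condition says that $\sum_aX_aY_a$ is null for all cocircuits $Y$.

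Any two elements of $C$ form the intersection of $C$ with the support of some cocircuit. By (F1), the condition therefore forces $X$ to be a circuit of $\varphi$. It holds for all circuits exactly when $\varphi$ is strong.
\end{proof}

\section{Strong matroids and phase structures}\label{sec:strong}

\subsection{Perturbations of complex linear spaces}

Except in Proposition \ref{prop:rank3}, we now take $\HH$ to be $\mathbb P$, $\Phi$ or $\mathbb V$. Let $h\colon\C\to\HH$ send $z\neq0$ to $z/|z|$ in the first two cases and to $|z|$ in the third. This map takes vanishing sums to null sums. Let $\theta\in G\setminus\{1\}$ be sufficiently close to $1$, with $\theta>1$ if $\HH=\mathbb V$.

\begin{lemma}\label{lem:perturb}
Let $z_0+\dots+z_n=0$ with $z_i\in\C^\times$.
\begin{enumerate}
\item[(a)] If some $z_i/z_0$ is not real, then $\theta^{\pm1}h(z_0)+\sum_{i\ge1}h(z_i)$ is null.
\item[(b)] If $z_i/z_0<0$ for all $i\ge1$, then $\theta h(z_0)+\sum_{i\ge1}h(z_i)$ is not null.
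\end{enumerate}
\end{lemma}

\begin{proof}
In (a), the numbers $z_1,\dots,z_n$ span $\C$ over $\R$. For $\mathbb P$ and $\Phi$ we can thus write $-\theta^{\pm1}z_0=\sum\lambda_iz_i$ with real $\lambda_i$ close to $1$. For $\mathbb V$, all polygon inequalities among the $|z_i|$ are strict, so they persist.

In (b), for $\mathbb P$ and $\Phi$ the summands take two values which are not antipodal. For $\mathbb V$ we have $\theta|z_0|>\sum_{i\ge1}|z_i|$.
\end{proof}

Let $\Delta$ be the function of maximal minors of a complex realisation of $M$, and let $B_0$ be a basis. The \emph{perturbation of $\Delta$ at $B_0$} is obtained from $h\circ\Delta$ by multiplying its values on the orderings of $B_0$ by $\theta$.

Relations with $|J\setminus I|=2$ are null for any alternating function. If $|J\setminus I|\ge3$, then the sets $I\cup j$ and $J\setminus j$ for $j\in J\setminus I$ are pairwise distinct, so $B_0$ occurs among them at most once. We say that such a relation is \emph{marked} by $B_0$ if it has a non-zero term $\pm\Delta(B_0)\Delta(B)$. Its \emph{ratios} are the quotients of the other non-zero terms by this one. Unmarked relations are unaffected by the perturbation. By Lemma \ref{lem:perturb}, a marked relation stays null if one of its ratios is not real, and fails if all of them are negative.

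\begin{proof}[Proof of Theorem \ref{thm:strong}(i)]
Let $\mathcal A$ be the set of invertible complex $r\times r$ matrices whose last row is $(1/r,\dots,1/r)$ and whose other rows each sum to zero. This is a non-empty Zariski open subset of an affine space. Its equations are $A\mathbf 1=e_r$ and $rA^T e_r=\mathbf 1$, so $A\mapsto\frac1r(A^{-1})^T$ is an involution of $\mathcal A$.

A proper square submatrix omits a column, so its entries outside the last row of $A$ vary freely. Its determinant is therefore not identically zero. If its size is at least two, then the quotient of any term of a row or column expansion by the determinant is non-constant. Indeed, this holds for a generic matrix, and the quotient is invariant under scaling columns. A non-constant rational function is real only on a nowhere dense set. So we can choose $A\in\mathcal A$ such that, for both $A$ and $A^{-1}$, all minors are non-zero and none of these quotients is real.

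The columns of $(\mathrm{Id}\mid A)$ realise $U_{r,2r}$. Let $B_0$ consist of the first $r$ columns and $B_1$ of the last $r$. The relations marked by $B_0$ are the row and column expansions of the minors of $A$ of size at least two. Those marked by $B_1$ are the same expansions for $A^{-1}$. A relation is marked by both exactly when it has the term $\pm\Delta(B_0)\Delta(B_1)$, and this happens exactly when the minor has size $r$.

Let $\varphi$ be the perturbation of $\Delta$ at $B_0$. The marked three-term relations come from minors of size $2<r$, so $\varphi$ is weak. Since $A^{-1}e_r=\mathbf 1$, every term in the expansion of $\det A$ along the last row equals $(\det A)/r$. All ratios of this relation are $-1/r$, so $\varphi$ is not strong.

Let $\varphi'$ be obtained from $\varphi$ by multiplying its values on $B_1$ by $\theta^{-1}$. The relations marked by both bases are then the same as for $h\circ\Delta$, and those marked by just one are null by Lemma \ref{lem:perturb}(a). So $\varphi'$ is strong, as is $h\circ\Delta$.

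The chain of a face $\tau\ne\R e_E$ contains a non-empty proper flat $F$. Since $F$ is independent, it is contained in every transversal of every facet containing $\tau$. If $F\not\subseteq B_0$, then $\E_\varphi$ agrees with $\E_{h\circ\Delta}$ on these facets. Otherwise $F\not\subseteq B_1$, and $\E_\varphi$ agrees with $\E_{\varphi'}$ on them.
\end{proof}

\subsection{Cremona maps in rank four}\label{sub:rank4}

Suppose that $M$ is simple with basis $\{1,\dots,r\}$, and that every other element $\ell$ lies on a line $\cl(i,j)$ spanned by two basis elements. We regard $\ell$ as an edge $ij$ of a graph on $\{1,\dots,r\}$. The \emph{Cremona map} of \cite{SW23} is induced by the involution $\gamma$ of $\Z^E$ given by
\[
\gamma(w)_i=-w_i,\qquad\gamma(w)_\ell=w_\ell-w_i-w_j .
\]
It fixes $e_\ell$ for every edge $\ell$ and sends $e_E$ to $-e_E$. On tori it acts by $\gamma(x)_i=1/x_i$ and $\gamma(x)_\ell=x_\ell/(x_ix_j)$. The following standard description lets us compute its effect on complex linear spaces.

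\begin{lemma}\label{lem:leading}
Let $V\subseteq\C^E$ be a linear space with loopfree matroid $M$ and minors $\Delta$. The integer points of $|\Sigma_M|$ are the valuations of the points of $V\otimes\C((z))$ with non-zero coordinates. If such a point $w$ lies in the relative interior of a facet $\sigma_\F$, then $\E_\Delta(\sigma_\F)$ is the set of vectors of leading coefficients of the points with valuation $w$.
\end{lemma}

\begin{proof}
For the first claim see \cite{AK06}. Let $n_1>\dots>n_r$ be the values of $w$ on the blocks. In a point of valuation $w$, the coefficient $y_s\in V$ of $z^{n_s}$ vanishes on $F_{s-1}$, and its restriction to $D_s$ gives the leading coefficients there. Conversely, vectors $y_s\in V$ which vanish on $F_{s-1}$ and nowhere on $D_s$ give the point $\sum_sz^{n_s}y_s$ of valuation $w$. Finally, the restrictions to $D_s$ of the vectors of $V$ vanishing on $F_{s-1}$ form a line, spanned by the vector in Lemma \ref{lem:coset}.
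\end{proof}

For $\pi=(a,a',b,b',c)\in(\C^\times)^5$, let $V(\pi)\subset\C^{12}$ be parametrised by the coordinates $x_1,\dots,x_4$ and the eight edge forms
\begin{align*}
\ell_1&=x_1-x_2,&\ell_2&=x_2-x_3,&\ell_3&=x_3-x_4,&\ell_4&=x_1-cx_4,\\
m_1&=x_1-a'x_2,&m_2&=a'x_2-ax_4,&m_3&=x_1-b'x_3,&m_4&=b'x_3-bx_4.
\end{align*}
Let $\Delta_\pi$ denote its minors, and let $M$ be its matroid for generic $\pi$. The sets $B_0=\{\ell_1,\dots,\ell_4\}$ and $B_1=\{m_1,\dots,m_4\}$ are Hamiltonian cycles of the graph. We have
\[
\frac{ux_i-vx_j}{x_ix_j}=-uv\,(u^{-1}x_i^{-1}-v^{-1}x_j^{-1}).
\]
So on points with non-zero coordinates, $\gamma$ maps $V(\pi)$ onto a linear space $V'(\pi)$ which is a coordinatewise rescaling of $V(\pi^{-1})$. Here $\pi^{-1}$ is obtained by inverting all five parameters. Rescaling does not change the ratios of a relation.

Each form involves at most two variables. Expanding along rows and columns with a single non-zero entry, we see that a non-zero minor $\Delta_\pi(B)$ is, up to sign, a Laurent monomial times $\prod_Z(1-g_Z)$. The product runs over the cycles $Z\subseteq B$ of the graph, and $g_Z$ is a product of powers of $c,a',a/a',b',b/b'$. The five exponents are $\pm1$ or $0$, according to whether or not $\ell_4,m_1,m_2,m_3,m_4$ lie in $Z$. These five monomials form a basis of the lattice of monomials, and a cycle is determined by its edges outside the spanning tree $\{\ell_1,\ell_2,\ell_3\}$. We obtain two facts, valid for both $\Delta_\pi$ and $\Delta_{\pi^{-1}}$.
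\begin{enumerate}
\item[(M1)] A spanning tree together with any further element of $E$ is a basis.
\item[(M2)] The only basis whose minor vanishes along $\{c=1\}$ is $B_0$. The only basis whose minor vanishes along $\{a=b\}$ is $B_1$.
\end{enumerate}

The linear dependence on $B_1\cup\ell_4$ is
\[
(b-c)(m_1+m_2)+(c-a)(m_3+m_4)+(a-b)\ell_4=0.
\]
Evaluating it at the common zero $(1,1,1,1)$ of $\ell_1,\ell_2,\ell_3$ gives, up to a common factor, the relation $R_{\Delta_\pi}(B_0\setminus\ell_4,\,B_1\cup\ell_4)$. This relation is marked by $B_0$, and its ratios are
\begin{equation}\label{eq:ratios}
-\xi\zeta,\qquad-(1-\xi)\zeta,\qquad-\eta(1-\zeta),\qquad-(1-\eta)(1-\zeta),
\end{equation}
where
\[
\xi=\frac{1-a'}{1-a},\qquad\eta=\frac{1-b'}{1-b},\qquad\zeta=\frac{(c-b)(1-a)}{(a-b)(1-c)}.
\]
We can solve rationally for $a'$, $b'$ and $c$, so $(\xi,\eta,\zeta,a,b)$ are birational coordinates on the parameter torus. Put $K=\C(\xi,\eta,\zeta)$.

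\begin{lemma}\label{lem:notinK}
Every relation of $\Delta_{\pi^{-1}}$ marked by $B_0$ has a ratio which does not lie in $K$.
\end{lemma}

\begin{proof}
Write $[B]$ for $\Delta_{\pi^{-1}}(B)$, and let $\pm[B_0][B]$ be the marked term. There is at least one ratio, since the terms sum to zero.

Suppose first that $B\ne B_1$. Along each of the divisors $\{c=1\}$ and $\{a=b\}$, the function $1/\zeta$ has a simple zero, while $\xi$ and $\eta$ remain algebraically independent. Hence every non-zero element of $K$ has the same order along both divisors, namely its order in $1/\zeta$ over $\C(\xi,\eta)$. By (M2), each ratio has negative order along the first divisor and non-negative order along the second. So no ratio lies in $K$.

Suppose now that $B=B_1$. Then $(I,J)$ is $(B_0\setminus\ell_i,B_1\cup\ell_i)$ or $(B_1\setminus m_j,B_0\cup m_j)$. Up to sign, the ratios form a row or a column of the matrix
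\[
\rho_{ij}=\frac{[(B_0\setminus\ell_i)\cup m_j]\;[(B_1\setminus m_j)\cup\ell_i]}{[B_0]\,[B_1]},
\]
whose entries are non-zero by (M1). We find an entry outside $K$ in every row and every column.

The fourth row is obtained by substituting $\pi^{-1}$ into \eqref{eq:ratios}. This substitution fixes $\zeta$, and multiplies $\xi$, $1-\xi$, $\eta$, $1-\eta$ by $a/a'$, $1/a'$, $b/b'$, $1/b'$ respectively. Since $a'=1-\xi+\xi a$ and $b'=1-\eta+\eta b$, none of these factors lies in $K$. This deals with the fourth row and all four columns.

For $i=1,2$, the set $(B_0\setminus\ell_i)\cup m_3$ contains the cycle $\{\ell_3,\ell_4,m_3\}$. So $\rho_{13}$ and $\rho_{23}$ vanish along $\{b'=c\}$. Similarly, the cycle $\{\ell_1,\ell_4,m_2\}$ shows that $\rho_{32}$ vanishes along $\{a'=a/c\}$. It remains to check that $\xi,\eta,\zeta$ stay algebraically independent on these two divisors, for then no non-zero element of $K$ vanishes along them.

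On the first divisor, $\eta$ is a non-constant function of $(b,c)$, the function $\zeta$ depends in addition on $a$, and $\xi$ depends on the remaining coordinate $a'$. On the second, $\xi$ is a non-constant function of $(a,c)$, the function $\zeta$ depends in addition on $b$, and $\eta$ depends on the remaining coordinate $b'$. Independence follows in both cases.
\end{proof}

\begin{proposition}\label{prop:rank4}
The map $\gamma$ preserves $|\Sigma_M|$ and takes some strong phase structure to one that is not strong.
\end{proposition}

\begin{proof}
Choose a ratio outside $K$ for each relation in Lemma \ref{lem:notinK}. The cube $(0,1)^3$ is Zariski dense in $\C^3$. So we can fix $(\xi,\eta,\zeta)\in(0,1)^3$ such that the chosen ratios specialise to non-constant rational functions of $(a,b)$. We may also require that the five parameters, and the minors $\Delta_{\pi^{\pm1}}(B)$ of all bases, specialise to non-zero functions. For $(a,b)$ outside a nowhere dense set, none of the chosen ratios is real, and both $V(\pi)$ and $V'(\pi)$ have matroid $M$. Fix such a point, and let $\Delta$ and $\Delta'$ be the minors of these two spaces.

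Let $\varphi$ and $\varphi'$ be the perturbations of $\Delta$ and $\Delta'$ at $B_0$. By Lemma \ref{lem:perturb}(a), the function $\varphi'$ is strong. The numbers \eqref{eq:ratios} are negative, so $\varphi$ is not strong by Lemma \ref{lem:perturb}(b).

Monomial maps commute with taking valuations and leading coefficients. By Lemma \ref{lem:leading}, the map $\gamma$ preserves $|\Sigma_M|$, and $\gamma\E_{\Delta'}=\E_\Delta$.

By (M1), each set $B_0\setminus\ell_i$ is a hyperplane of $M$. Put $\delta(\sigma_\F)=e_{\ell_i}$ if $F_3=B_0\setminus\ell_i$, and $\delta(\sigma_\F)=0$ if $F_3$ is not of this form. In the first case, a transversal is an ordering of $B_0$ exactly when its last entry is $\ell_i$. In the second case, no transversal is an ordering of $B_0$. Definition \ref{def:Ephi} therefore gives
\[
\E_\varphi(\sigma)=\theta^{\delta(\sigma)}\,h(\E_\Delta(\sigma)),\qquad
\E_{\varphi'}(\sigma)=\theta^{\delta(\sigma)}\,h(\E_{\Delta'}(\sigma)).
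\]
The facets with $\delta=e_{\ell_i}$ fill out the cone $\R e_E+\sum_{j\ne i}\R_{\ge0}e_{\ell_j}$. The map $\gamma$ preserves this cone and fixes $e_{\ell_i}$. Hence $\gamma\E_{\varphi'}=\E_\varphi$.

In particular $\E_\varphi$ is a phase structure, so by Theorem \ref{thm:main} it equals $\E_\psi$ for a weak $\psi$. Comparing last components shows that $\psi(I,\cdot)$ and $\varphi(I,\cdot)$ are proportional for every independent triple $I$. Since the basis exchange graph is connected, $\psi$ is a multiple of $\varphi$. Thus $\gamma\E_{\varphi'}$ is not strong.
\end{proof}

\subsection{Rank three and the proof of Theorem \ref{thm:strong}(ii)}

We use the following result of Shaw and Werner \cite{SW23}. If $M$ is a simple connected matroid of rank three which is not a non-trivial parallel connection, then the group of lattice automorphisms of $|\overline\Sigma_M|$ is generated by automorphisms of $M$ and Cremona maps $\gamma$ as in Subsection \ref{sub:rank4}.

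\begin{proposition}\label{prop:rank3}
Let $\HH$ be any hyperfield and let $M$ be simple of rank at most three. Then lattice automorphisms of $|\overline\Sigma_M|$ take strong phase structures to strong ones.
\end{proposition}

\begin{proof}
In rank at most two all weak matroids are strong, so let $r=3$. Write $[\cdots]$ for a weak function $\varphi$. The relations still to be considered are those where $S=I\sqcup J$ has six elements. For fixed $S$ we denote them by $R_I$; they are defined up to sign.

We first show that $R_I$ is null if $S$ contains a dependent triple. Write $S=\{a,a',b,b',c,c'\}$ with $I=\{a,a'\}$, and put
\[
Q_a=[cc'a][bb'a']-[cc'a'][bb'a].
\]
Define $Q_b$ and $Q_c$ by permuting $a\to b\to c$ cyclically. As formal sums,
\[
R_{aa'}=Q_b-Q_c,\qquad R_{bb'}=Q_c-Q_a,\qquad R_{cc'}=Q_a-Q_b.
\]
If the dependent triple contains $I$ or is disjoint from it, then $R_I$ has at most three non-zero terms, and (F1) applies. Otherwise we may take the triple to be $\{a,b,b'\}$. Then $Q_a$ is a single element $q\in\HH$, so $R_{bb'}$ and $R_{cc'}$ are null by (F1). Thus $q$ belongs to both hypersums $Q_b$ and $Q_c$, and $R_{aa'}$ is null.

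Hence only the sets $S$ with $M|_S=U_{3,6}$ matter. There are none if $E$ is covered by two lines. Otherwise the result of Shaw and Werner applies, and it suffices to treat a Cremona map $\gamma$ with basis $\{1,2,3\}$. The lines $\cl(1,2)$, $\cl(2,3)$ and $\cl(3,1)$ cover $E$, and each contains at most two elements of $S$. So $S$ consists of two edges $a,a'$ on the first line, two edges $b,b'$ on the second and two edges $c,c'$ on the third.

Let $[\cdots]^*$ be the weak function of $\gamma\E_\varphi$, and normalise so that $[123]=[123]^*=1$. For $v\in E$ put $v_1=[v23]$, $v_2=[1v3]$ and $v_3=[12v]$. Also put $d_a=[aa'3]$, $d_b=[bb'1]$ and $d_c=[cc'2]$. Starred symbols refer to $[\cdots]^*$. By (F1) we have $[uu'v]=[uu'3]\,v_3$ for $u,u'\in\cl(1,2)$, and cyclically. In particular,
\[
[ab1]=a_2b_3,\qquad[ab2]=-a_1b_3,\qquad[ab3]=a_1b_2,\qquad[ac3]=-a_2c_1 .
\]

The coset of the chain $\{a\}\subset\cl(1,2)$ contains a vector $x$ whose coordinates at $1,2,3,a',b,c$ are $-a_2,a_1,1,d_a,b_3,c_3$. The image of its facet under $\gamma$ is spanned by $e_a$, $e_3$ and $\pm e_E$, so it contains the facet of the chain $\{a\}\subset\{a,3\}$. Hence $\gamma(x)$ is proportional to $[a\,\cdot\,3]^*$ outside $\{a,3\}$. At the coordinates $1,2,a',b,c$ this reads
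\[
(-a_2^*:a_1^*:d_a^*:a_1^*b_2^*:-a_2^*c_1^*)=(-a_1:a_2:-d_a:a_2b_3:-a_1c_3).
\]
Thus $b_2^*=b_3$ and $c_1^*=c_3$. By symmetry, $v_i^*=v_j$ for every edge $v=ij$. It follows that $d_a^*=-d_a$, and likewise for $d_b$ and $d_c$.

The flat $\cl(a,b)$ consists of edges, so $\gamma$ preserves the facet of the chain $\{a\}\subset\cl(a,b)$. Comparing the coordinates $c$ and $2$ in its coset gives
\[
\frac{[abc]^*}{[ab2]^*}=\frac{[abc]\,[ab2]}{[ab1]\,[ab3]},\qquad\text{and hence}\qquad[abc]^*=[abc].
\]
The same holds with any of the letters primed. Up to relabelling, the relations on $S$ are
\begin{align*}
R_{aa'}&=d_ad_c\,b_3b'_2-d_ad_c\,b'_3b_2+d_ad_b\,c_3c'_1-d_ad_b\,c'_3c_1,\\
R_{ab}&=-d_ad_c\,b_3b'_2-d_bd_c\,a_1a'_2+[abc][a'b'c']-[abc'][a'b'c].
\end{align*}
Our formulas give $R^*_{aa'}=-R_{aa'}$ and $R^*_{ab}=-R_{a'b'}$ as formal sums. Here $R_{a'b'}$ is obtained from $R_{ab}$ by exchanging $a\leftrightarrow a'$ and $b\leftrightarrow b'$, which negates $d_a$ and $d_b$. So if $\varphi$ is strong, then so is $[\cdots]^*$.
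\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strong}(ii)]
Proposition \ref{prop:rank3} excludes $r\le3$, and Proposition \ref{prop:rank4} gives an example for $r=4$. For $r>4$, add $r-4$ coloops to this example and let $\gamma$ act by $-1$ on the new coordinates. This multiplies the fan by $\R^{r-4}$ and each coset by $G^{r-4}$. It creates no new circuits, and so does not affect which phase structures are strong.
\end{proof}

\end{document}
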